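\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\Sp}{\mathfrak{L}}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title{On the excess of additive complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A,B$ be infinite additive complements, $E(x)=A(x)B(x)-x$ and
$\lambda=\limsup A(x)B(x)/x$. Van Doorn, Liu and Tang showed that
$\lambda\in[3/2,2]$ unless $E(x)\to\infty$. We prove two quantitative forms of
this theorem. First, if $\inf_{y\geq x}E(y)=o(x)$, then $\lambda$ is $1$ or lies
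in the spectrum of perfect additive complements; this holds approximately when
$o(x)$ is replaced by $\delta x$. Second, if $\lambda<3/2$, then $E(x)$ is at least
a constant times the smaller of the means of $A\cap[0,x]$ and $B\cap[0,x]$. In both
results the order of the error and the range of $\lambda$ are best possible.
\end{abstract}

\maketitle

\section{Introduction}

For sets $A,B$ of non-negative integers, write $A(x)=|A\cap[0,x]|$,
$B(x)=|B\cap[0,x]|$ and
$$E(x):=A(x)B(x)-x,\qquad \lambda(A,B):=\limsup_{x\to\infty}\frac{A(x)B(x)}{x}.$$
We say that $A,B$ are \emph{infinite additive complements} if both sets are
infinite and $A+B$ contains all large integers. Such complements are
\begin{itemize}
\item \emph{exact}, if $\lambda(A,B)=1$;
\item \emph{almost perfect}, if the \emph{excess} $E(x)$ does not tend to infinity;
\item \emph{perfect}, if every $n\geq0$ has exactly one representation $n=a+b$.
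\end{itemize}
The \emph{spectrum} $\Sp$ is the set of values $\lambda(A,B)$ of perfect
complements. These complements are mixed-radix systems \cite{dB,FS1}, and a formula
of Ma \cite[Lemma 2.1]{Ma} shows that $\Sp$ consists of the numbers
\begin{equation}\label{eq:Ma}
\limsup_{n\to\infty}\frac{2}{1+\Delta_n},\qquad
\Delta_0=0,\quad \Delta_n=\frac{1-\Delta_{n-1}}{d_n},
\end{equation}
where $d_1,d_2,\ldots$ are arbitrary integers $\geq2$. By the work of B\'ar\'any,
Fang and S\'andor \cite{BFS}, $\Sp$ is closed and
$[7/4,2]\subset\Sp\subset\{3/2\}\cup[8/5,2]$.

Danzer \cite{Da} constructed exact complements, and S\'ark\"ozy and Szemer\'edi
\cite{SS} proved that they are never almost perfect. Fang and Chen \cite{FC} showed
that almost perfect complements have $\lambda(A,B)\in[5/4,2]$, and later raised the
left endpoint to $3-\sqrt3$. Yang and Zhao \cite{YZ} reached $4/3$. Van Doorn, Liu
and Tang \cite{DLT} obtained the sharp value $3/2$ conjectured by Chen; they also
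report a discrete proof by Zhang. They conjectured that the interval $(3/2,8/5)$ is
omitted as well.

Being almost perfect means that $\inf_{y\geq x}E(y)=O(1)$. Our first theorem
determines the possible values of $\lambda(A,B)$ with $o(x)$ in place of $O(1)$.

\begin{theorem}\label{thm:spectrum}
For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $A,B$
are infinite additive complements and
\begin{equation}\label{eq:hyp}
\inf_{y\geq x}\big(A(y)B(y)-y\big)\leq\delta x\quad\text{for all large }x,
\end{equation}
then $\lambda(A,B)$ is within $\varepsilon$ of $\{1\}\cup\Sp$. In particular,
$$\inf_{y\geq x}\big(A(y)B(y)-y\big)=o(x)\implies
\lambda(A,B)\in\{1\}\cup\Sp\subset\Big\{1,\frac32\Big\}\cup\Big[\frac85,2\Big].$$
\end{theorem}

Our second theorem bounds $E(x)$ from below for \emph{all} large $x$. Bounds of
this kind were known for exact complements. There, by Narkiewicz's dichotomy, the
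sets can be named so that $A(2x)/A(x)\to1$. Improving on \cite{CF1}, Ruzsa \cite{Ru}
proved
\begin{equation}\label{eq:Ruzsa}
E(x)\geq(1-o(1))\frac{a^*(x)}{A(x)},\qquad a^*(x):=\max(A\cap[0,x]),
\end{equation}
and Chen and Fang \cite{CF2} showed that the condition $A(2x)/A(x)\to1$ alone
suffices. Let $\bar a(x),\bar b(x)$ be the arithmetic means of $A\cap[0,x]$ and
$B\cap[0,x]$. Note that $\bar a(x)\geq a^*(x)/A(x)$.

\begin{theorem}\label{thm:mean}
For every $\lambda\in[1,3/2)$ there is $c(\lambda)>0$ such that all infinite
additive complements with $\lambda(A,B)\leq\lambda$ satisfy
$$A(x)B(x)-x\geq(c(\lambda)-o(1))\min\{\bar a(x),\bar b(x)\}.$$
One can take $c(1)=1$ and $c(\lambda)\to1$ as $\lambda\to1$.
\end{theorem}

For exact complements $\bar a(x)=o(x)$ and $\bar b(x)\sim x/2$, so this contains
\eqref{eq:Ruzsa}. The next corollary contains both the theorem and the conjecture
of \cite{DLT}.

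\begin{corollary}\label{cor}
$(i)$ If $A,B$ are infinite additive complements with $\lambda(A,B)<3/2$, then
$E(x)/\min\{A(x),B(x)\}\to\infty$.

$(ii)$ The values $\lambda(A,B)$ of almost perfect complements form exactly the
set $\Sp$.
\end{corollary}

The proofs are in Section \ref{sec:proof}, and Section \ref{sec:eg} shows that both
theorems are sharp. We take the idea of passing to weak limits from \cite{DLT}.
There the limit is formed at a scale $N$ where $E(N)$ is small, and is described by
the theorem of Gabardo and Lai \cite{GL} on factorizations of Lebesgue measure on an
interval (see also Lewis \cite{Le}). We need limits at all scales between $E(N)$ and
$N$. These factorize Lebesgue measure on a half-line, which can be done in many
other ways, for instance with two densities proportional to $x^{-1/2}$. We recover
the mixed-radix structure from an additional constraint on the differences $a-b$.

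\section{Preliminary Lemmas}

\subsection{Finite sets}

For $C,D\subset\{0,\ldots,N\}$, let $r_{C,D}(n)$ count the pairs $(a,b)\in C\times D$
with $a+b=n$. The \emph{defect} of $C,D$ on $[0,N]$ is
$$e:=\sum_{n}\big|r_{C,D}(n)-1_{[0,N]}(n)\big|.$$
For additive complements $A,B$, let $e(N)$ be the defect of $A\cap[0,N]$ and
$B\cap[0,N]$. Only finitely many integers $n\geq 0$ are missing from $A+B$, so
\begin{equation}\label{eq:e}
e(N)=E(N)+O(1),\qquad A(x)B(x)\leq2x+1+e(N)\quad(x\leq N).
\end{equation}

Sums and differences are compared through their second moments in
\cite[Lemma 2.1]{Ru} and, modulo $N$, in \cite[Lemma 2.2]{DLT}. The following
smoothed form has an error linear in the defect.

\begin{lemma}\label{lm:diff}
Let $\varphi\geq0$ be a smooth function on $\mathbb R$ with compact support. For
$1\leq u\leq N$,
$$\sum_{a\in C,\,b\in D}\varphi\Big(\frac{a-b}{u}\Big)
\leq\sum_{n\in\mathbb Z}\varphi\Big(\frac nu\Big)+O_\varphi(e).$$
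\end{lemma}

\begin{proof}
Put $q=N+1$ and $S_\pm(l)=\sum_{a,b}\exp(2\pi i\,l(a\pm b)/q)$. If $q\nmid l$, then
$|S_-(l)|=|S_+(l)|\leq e$. If $q\mid l$, then $|S_-(l)-q|\leq e$. By positivity and
Poisson summation, the left side is at most
$$\sum_{a,b}\sum_{k\in\mathbb Z}\varphi\Big(\frac{a-b+kq}{u}\Big)
=\frac uq\sum_{l}\widehat\varphi\Big(\frac{lu}{q}\Big)S_-(l)
=u\sum_k\widehat\varphi(ku)
+O\Big(\frac{eu}{q}\sum_l\Big|\widehat\varphi\Big(\frac{lu}q\Big)\Big|\Big).$$
The main term equals $\sum_n\varphi(n/u)$. The error is $O_\varphi(e)$ since
$u\leq q$.
\end{proof}

\begin{lemma}\label{lm:tail}
Let $C\neq\emptyset$ have mean $\bar a$, and let $1/2<\theta\leq1$. If at least
$\theta|C|$ elements of $C$ are $\leq y$, then $e\geq(2\theta-1)\bar a-y$.
\end{lemma}

\begin{proof}
We may take $y$ to be an integer. Put $k=|C|$ and $\kappa=(1-\theta)/\theta$.
Counting sums with $C\cap[0,y]$ shows that any $t$ consecutive integers contain at
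most $(t+y+e)/(\theta k)$ elements of $D$.

Fix $a\in C$ with $a>y$. At least $a-y-e$ pairs $(a',b)\in C\times D$ have their sum
in $(N-a+y,N]$. By the bound above, at most $\kappa(a+e)$ of them have $a'>y$. All
the others have $b>N-a$. Hence
$$k\,|D\cap(N-a,N]|\geq(1-\kappa)a-y-(1+\kappa)e.$$
Sum over these $a$. There are at most $(1-\theta)k$ of them, and their sum is at
least $k(\bar a-y)$. At most $e$ pairs have $a+b>N$, so
$$e\geq(1-\kappa)(\bar a-y)-(1-\theta)y-\kappa e.$$
Thus $e\geq(2\theta-1)(\bar a-y)-\theta(1-\theta)y\geq(2\theta-1)\bar a-y$.
\end{proof}

\subsection{Admissible pairs}

Let $\Leb$ be Lebesgue measure on $[0,\infty)$ and $\delta_x$ the unit mass at $x$.
A \emph{pair} $P=(\mu,\nu)$ consists of two nonzero locally finite positive Borel
measures on $[0,\infty)$. We identify $(\mu,\nu)$ with $(c\mu,\nu/c)$ for $c>0$, and
write
$$M(t)=\mu([0,t]),\qquad V(t)=\nu([0,t]),\qquad R(t)=\frac{M(t)V(t)}{t}.$$
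Two sets of integers give a pair through their counting measures. The
\emph{rescaling} $P^u$ consists of the measures $S\mapsto\mu(uS)$ and
$S\mapsto\nu(uS)/u$, so its ratio function is $R(ut)$.

We write $P_j\to P$ if both measures converge vaguely for suitable representatives.
Then $M_j\to M$ and $V_j\to V$ at continuity points. By right continuity, an upper
bound for $R_j$ on an open interval passes to $R$. Also $\mu_j*\nu_j\to\mu*\nu$,
because addition is a proper map on $[0,\infty)^2$.

If $\mu_j*\nu_j\to\Leb$, then $P_j$ has a convergent subsequence. Indeed, normalize
by $M_j(1)=1$. Then $V_j(1)\geq1-o(1)$, and both $M_j(T)V_j(1)$ and $M_j(1)V_j(T)$
are at most $T+1+o(1)$.

\begin{definition}
A pair is \emph{admissible} if $\mu*\nu=\Leb$ and the image of $\mu\otimes\nu$ under
$(a,b)\mapsto a-b$ is at most Lebesgue measure on $\mathbb R$. The admissible pairs
$(\delta_0,\Leb)$ and $(\Leb,\delta_0)$ are \emph{trivial}.
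\end{definition}

Admissibility is symmetric in $\mu,\nu$, so each lemma below also holds with the
measures interchanged. It is preserved by rescalings and limits. For an admissible
pair, $0\in\supp\mu\cap\supp\nu$, and for every interval $I$ of length $t>0$,
\begin{equation}\label{eq:basic}
t\leq M(t)V(t)\leq2t,\qquad \nu(I)\leq\frac{2t}{M(t)}\leq2V(t).
\end{equation}

\begin{lemma}\label{lm:limit}
Let $C_j,D_j\subset\{0,\ldots,N_j\}$ have defect $o(u_j)$, where $u_j\to\infty$ and
$N_j/u_j\to\infty$. Then $(C_j,D_j)^{u_j}$ has a convergent subsequence, and every
limit is admissible.
\end{lemma}

\begin{proof}
The bound on the defect shows that the convolutions tend to $\Leb$. For a limit
$(\mu,\nu)$, Lemma \ref{lm:diff} and lower semicontinuity give
$\iint\varphi(a-b)\,d\mu\,d\nu\leq\int\varphi$.
\end{proof}

The structure of admissible pairs comes from the next inequality, in which the
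constant $1/2$ will matter. Let $\Pi=\mu\otimes\nu\otimes\mu\otimes\nu$, with
coordinates $(a,b,a',b')$.

\begin{lemma}\label{lm:key}
Let $(\mu,\nu)$ be admissible, let $s,t,h>0$, and put
$$Q(s,t,h)=\{a<s\leq a',\ b'<t\leq b,\ |a+b-a'-b'|\leq h\}.$$
Then $\Pi(Q(s,t,h))\leq h^2$, and
\begin{equation}\label{eq:key}
\Pi\big(Q(s,t,h)\cap\{(a'-a)+(b-b')>h\}\big)\leq h^2/2.
\end{equation}
\end{lemma}

\begin{proof}
Put $x=a'-a$, $y=b-b'$ and $w=\mu([0,s))\nu([0,t))$. Let $I_\pm$ be the measure of
$\{a<s,\ b'<t,\ |x\pm y|\leq h\}$. Since $x\pm y=(a'\pm b)-(a\pm b')$, integrating
first over $(a',b)$ gives
$$I_-\leq2hw,\qquad
I_+\geq2hw-\iint(h-a-b')_+\,d\mu(a)\,d\nu(b')=2hw-\frac{h^2}{2}.$$
The region $a'<s$ contributes equally to $I_+$ and $I_-$, by exchanging $a$ and
$a'$. So does the region $a'\geq s$, $b<t$, by exchanging $b$ and $b'$. In the
remaining region $x,y>0$, and it contributes the measure of $\{|x-y|\leq h<x+y\}$ to
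$I_--I_+$. This proves \eqref{eq:key}.

On the rest of $Q(s,t,h)$, the sums $z=a+b'$ and $z'=a'+b$ satisfy
$z<s+t\leq z'\leq z+h$. This condition has measure at most $h^2/2$.
\end{proof}

Part $(ii)$ of the next lemma uses the standard argument for the trace of a Besov
function on a Frostman measure.

\begin{lemma}\label{lm:f}
Let $(\mu,\nu)$ be admissible.

$(i)$ There is a Borel function $f$ such that $a=f(a+b)$ for $\mu\otimes\nu$-almost
all $(a,b)$. For all $T,h>0$,
\begin{equation}\label{eq:besov}
\iint_{z,z'\in[0,T],\ |z-z'|\leq h}|f(z)-f(z')|^2\,dz\,dz'\ll_T h^2.
\end{equation}

$(ii)$ If $V(h)\ll h^c$ as $h\to0$ for some $c>0$, then $\supp\mu$ contains no
interval.
\end{lemma}

\begin{proof}
$(i)$ Integrating $\Pi(Q(s,t,h))\leq h^2$ over $s,t\in(0,T]$ gives
$$\int_{[0,T]^4}(a'-a)_+(b-b')_+1_{|a+b-a'-b'|\leq h}\,d\Pi\leq T^2h^2.$$
Here $b-b'\geq(a'-a)/2$ whenever $a'-a\geq2h$. Using symmetry, and bounding the part
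$|a'-a|<2h$ trivially, we get
\begin{equation}\label{eq:second}
\int_{[0,T]^4}(a'-a)^2\,1_{|a+b-a'-b'|\leq h}\,d\Pi\ll_Th^2.
\end{equation}
Let $f$ be the density of $(a\,d\mu(a))*\nu$, so that $0\leq f(x)\leq x$. The
continuous function $f_h(x)=h^{-1}\int_x^{x+h}f$ is the mean of $a'$ over
$\{x\leq a'+b'\leq x+h\}$. By \eqref{eq:second} and Cauchy--Schwarz,
\begin{equation}\label{eq:fh}
\iint_{[0,T]^2}|f_h(a+b)-a|^2\,d\mu\,d\nu\ll_Th\qquad(h\leq1).
\end{equation}
As $f_h\to f$ almost everywhere, $f(a+b)=a$ almost everywhere. Now \eqref{eq:besov}
follows from \eqref{eq:second}.

$(ii)$ Suppose that an interval $J\subset[0,T)$ lies in $\supp\mu$, where $T\geq1$.
Let $H=L^2(\nu|_{[0,1]})$. We have
$$|f_h(x)-f_{2h}(x)|^2\leq\frac1{2h^2}\iint_{[x,x+2h]^2}|f(z)-f(z')|^2\,dz\,dz'.$$
Put $x=y+b$ and integrate over $b$. For given $z,z'$, the variable $b$ is confined
to an interval of length $2h$, which has $\nu$-measure $O(h^c)$ by \eqref{eq:basic}.
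So \eqref{eq:besov} gives
$$\|f_h(y+\cdot)-f_{2h}(y+\cdot)\|_H^2\ll h^c\quad\text{uniformly for }y\in[0,T].$$
Hence the continuous maps $y\mapsto f_{2^{-n}}(y+\cdot)$ converge uniformly to a
continuous map $\Phi:[0,T]\to H$. By \eqref{eq:fh}, $\Phi(y)$ is the constant
function $y$ for $\mu$-almost all $y$. By continuity this holds for every $y\in J$.

On the other hand, $f_{2^{-n}}(y+b)\to f(y+b)$ for $\Leb\otimes\nu$-almost all
$(y,b)$. Therefore, for $\nu$-almost all $b\in[0,1]$, we have $f(x)=x-b$ almost
everywhere on $J+b$. Since $\nu$ has no atoms, there are two distinct such $b$ at
distance less than $|J|$. This is a contradiction.
\end{proof}

\subsection{Gaps and levels}

In this subsection $(\mu,\nu)$ is admissible. A \emph{gap} of $\mu$ is a bounded
component of $(0,\infty)\setminus\supp\mu$. It is a \emph{record gap} if it is
strictly longer than every gap of $\mu$ to its left, and its right endpoint is then
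a \emph{level} of $\mu$. We use freely that the support of a convolution of positive
measures on $[0,\infty)$ is the sum of their supports.

\begin{lemma}\label{lm:gap}
Let $(\alpha,g)$ be a gap of $\mu$, of length $\beta$. There is a locally finite
union $U$ of open intervals with disjoint closures such that
$$\mu|_{[g,\infty)}*\nu=\Leb|_U,\qquad
\mu|_{[0,\alpha]}*\nu=\Leb|_{[0,\infty)\setminus U}.$$
The first interval of $U$ is $(g,x)$ with $g+\beta\leq x\leq\infty$. Moreover,
$\supp\nu$ misses $(\beta,2\beta)$, and it misses $(x-g,x-\alpha)$ if $x<\infty$.
\end{lemma}

\begin{proof}
Both identities hold with $U=\{f\geq g\}$. Almost everywhere $f\notin(\alpha,g)$, so
\eqref{eq:besov} holds for $1_U$. Replace $1_U$ by its mean on each interval
$[ih,(i+1)h)$. The resulting step functions have variation $O_T(1)$ on $[0,T]$, and
they tend to $1_U$ in $L^1[0,T]$. So $1_U$ is locally of bounded variation, and $U$
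has the stated form after a change on a null set. Comparing supports, $\inf U=g$.

We claim that endpoints $x_1<x_2$ of intervals of $U$ satisfy $x_2-x_1\geq\beta$. If
not, choose $t\in(x_2-g,x_1-\alpha)$ and let $h$ be small. The points $(z,z')$ with
$z\notin U$, $z'\in U$, $|z-z'|\leq h$, and with $x_1$ or $x_2$ between $z$ and
$z'$, have total area $h^2$. If $z=a+b$ and $z'=a'+b'$ is such a point, then almost
everywhere
$$a\leq\alpha,\quad a'\geq g,\quad b\geq x_1-h-\alpha>t,\quad b'\leq x_2+h-g<t.$$
Also $a'-a\geq\beta>h$. This contradicts \eqref{eq:key} with $s=g$.

Thus $(g,g+\beta)\subset U$, while $\alpha+\supp\nu$ misses $U$. If $x<\infty$, then
$(x,x+\beta)$ misses $\overline U$, while $g+\supp\nu\subset\overline U$. The last
two assertions follow.
\end{proof}

The next lemma is the half-line counterpart of the decomposition in \cite{GL}.

\begin{lemma}\label{lm:level}
Let $(\alpha,m)$ be a record gap of $\mu$, of length $\beta$. Let $\mu_0,\nu_0$ be
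the restrictions of $\mu,\nu$ to $[0,m)$.

$(i)$ We have $\mu_0*\nu_0=\Leb|_{[0,m]}$, and hence $\max\supp\nu_0=\beta$.

$(ii)$ There is $m^+\in\{2m,3m,\ldots\}\cup\{\infty\}$ such that
$$\mu=\sum_{i\geq0}\delta_{im}*\mu_0,\qquad\nu=\nu_0\qquad\text{on }[0,m^+).$$
If $m^+<\infty$, then $(\beta,m^+)$ is a record gap of $\nu$.
\end{lemma}

\begin{proof}
$(i)$ It suffices to show that $\supp\nu$ misses $(\beta,m)$. Indeed, $\mu_0*\nu_0$
is then supported in $[0,m]$, is at most $\Leb$, and equals $\Leb$ on $[0,m)$.

Suppose otherwise. By Lemma \ref{lm:gap}, $\nu$ has a gap
$(\beta',g')\supset(\beta,2\beta)$ with $g'<m$. Apply that lemma to this gap,
obtaining a set $U'$ with first interval $(g',x')$. The point $m=m+0$ lies in the
support of $\mu*\nu|_{[0,\beta']}$, so $m\notin U'$ and $x'\leq m$. Hence $\supp\mu$
misses $(x'-g',x'-\beta')$. This interval has length at least $\beta$, and it starts
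at $x'-g'\leq m-2\beta<\alpha$. So $(\alpha,m)$ is not a record gap, a
contradiction.

$(ii)$ Let $U$ and $x$ be given by Lemma \ref{lm:gap} for $(\alpha,m)$, and put
$m^+=x$. By $(i)$, $\mu_0*(\nu-\nu_0)$ is Lebesgue measure on
$[x,\infty)\setminus U$. So $\nu=\nu_0$ on $[0,x)$, and $x\in\supp\nu$ if
$x<\infty$. Put $\mu_1=\sum_{i\geq0}\delta_{im}*\mu_0$, so that $\mu_1*\nu_0=\Leb$.
Convolving $\nu=\nu_0$ with $\mu*\mu_1$ gives $\mu_1*\Leb=\mu*\Leb$ on $[0,x)$. Thus
$\mu=\mu_1$ there.

Let $x<\infty$. The gap $(\beta,x)$ of $\nu$ has length at least $m$. If $\alpha>0$,
the earlier gaps of $\nu$ have length at most $\beta<m$. If $\alpha=0$, there are
none, by $(i)$. So $(\beta,x)$ is a record gap, and $(i)$ gives
$\mu|_{[0,x)}*\nu_0=\Leb|_{[0,x]}$. Write $x=dm+r$ with $d\in\mathbb Z$ and
$0\leq r<m$. If $r>0$, then
$$\mu_0|_{[0,r)}*\nu_0=\Leb|_{[0,r]},\qquad\mu_0|_{[r,m)}*\nu_0=\Leb|_{[r,m]}.$$
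Comparing supports, $(r-\beta,r)$ is a gap of $\mu$ of length $\beta$ to the left of
$(\alpha,m)$. This is impossible, so $x=dm$, and $d\geq2$ since $x>m$.
\end{proof}

By $(ii)$, $m$ is not a level of $\nu$, and neither measure has a level in
$(m,m^+)$. So the levels of $\mu$ and $\nu$ alternate, and $m^+$, if finite, is the
level following $m$. Put $\rho(m)=\alpha/m$. Lemma \ref{lm:level} gives
\begin{equation}\label{eq:peak}
M(m+\alpha)=2M(\alpha),\qquad R(m+\alpha)=\frac{2}{1+\rho(m)},
\end{equation}
\begin{equation}\label{eq:rho}
\rho(m^+)=\frac{1-\rho(m)}{m^+/m}\qquad(m^+<\infty).
\end{equation}
The points $m+\alpha$ correspond to the test points of \cite{Ma} and \cite{DLT}.

\begin{lemma}\label{lm:max}
If the level $m$ follows a level $m^-$, then $R\leq2/(1+\rho(m))$ on $[m,m^+)$.
\end{lemma}

\begin{proof}
Keep the notation above, with $\mu_0$ of mass $1$. Lemma \ref{lm:level} at $m^-$
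gives $\mu_0*\nu|_{[0,m^-)}=\Leb|_{[0,m^-]}$. For $0\leq w\leq\alpha$, a sum
exceeding $m^--w$ in this convolution requires $a>\alpha-w$. Hence
$1-M(\alpha-w)\geq w/m^-\geq2w/m$. For integers $1\leq i<m^+/m$ we obtain
$$R(im+\alpha-w)\leq\frac{(i+1)m-2w}{im+\alpha-w}\leq\frac{(i+1)m}{im+\alpha}
\leq\frac{2}{1+\rho(m)}.$$
Finally, $R$ decreases on $[im+\alpha,(i+1)m)$.
\end{proof}

\subsection{Existence of levels}

\begin{lemma}\label{lm:small}
Let $(\mu,\nu)$ be admissible, with $R<2$ on $(0,\ell)$, where $0<\ell\leq\infty$.
If $\supp\mu$ meets $(0,\ell)$ and contains no interval, then $\mu$ has arbitrarily
small levels.
\end{lemma}

\begin{proof}
If $0$ were isolated in $\supp\mu$, there would be a record gap $(0,m)$ with
$m<\ell$, and $R(m)=2$ by \eqref{eq:peak}. So $\supp\mu$ has arbitrarily small
points $a>0$. The leftmost of the longest gaps in $[0,a]$ is a record gap.
\end{proof}

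As long as the ratio stays below $2$, triviality persists from one scale to all
larger ones.

\begin{lemma}\label{lm:persist}
Let $P_j$ be pairs and $0<u_j\leq v_j$. Suppose that for every choice of
$t_j\in[u_j,v_j]$, a subsequence of $P_j^{t_j}$ converges to an admissible pair with
$R<2$ everywhere. If $P_j^{u_j}\to(\delta_0,\Leb)$, then
$P_j^{v_j}\to(\delta_0,\Leb)$ along a subsequence.
\end{lemma}

\begin{proof}
Let $S_j=\{t\in[u_j,v_j]:M_j(2t)>\frac32M_j(t)\}$. If $S_j$ is empty, put $t_j=v_j$.
Otherwise choose $t_j\in S_j$ with $t_j\leq(1+1/j)\inf S_j$. Pass to a subsequence
with $P_j^{t_j}\to(\mu,\nu)$ as in the hypothesis.

Fix $0<t<1$. For large $j$ we have $M_j(2tt_j)\leq\frac32M_j(tt_j)$. If
$tt_j\geq u_j$, this holds by the choice of $t_j$. If $tt_j<u_j$, it holds because
$M_j(2u_j)/M_j(tu_j)\to1$. Hence
\begin{equation}\label{eq:slow}
M(2t)\leq\tfrac32M(t)\qquad(0<t<1).
\end{equation}
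So $M(h)\gg h^{\log_2(3/2)}$ as $h\to0$. By \eqref{eq:basic} and Lemma
\ref{lm:f}$(ii)$, $\supp\mu$ contains no interval. If $\supp\mu\neq\{0\}$, Lemma
\ref{lm:small} gives a record gap $(\alpha,m)$ with $m<1$. Then \eqref{eq:peak}
contradicts \eqref{eq:slow} at $t=(\alpha+m)/2$.

Thus the limit is $(\delta_0,\Leb)$, and $M_j(2t_j)/M_j(t_j)\to1$. So for large $j$
we have $t_j\notin S_j$, which means $t_j=v_j$.
\end{proof}

\begin{lemma}\label{lm:main}
Let $P=(\mu,\nu)$ be admissible and $0<\ell\leq\infty$. Suppose that
$\sup_{(0,\ell)}R<2$ and that both measures have positive mass on $(0,\ell)$. Then
$P$ has arbitrarily small levels, and $\sup_{(0,\ell)}R\geq3/2$.
\end{lemma}

\begin{proof}
Suppose first that $P^{u_j}\to(\delta_0,\Leb)$ for some $u_j\to0$. Given any
$v_j\to0$, thin out the $u_j$ so that $u_j\leq v_j$, and apply Lemma
\ref{lm:persist}. It follows that $M(2t)/M(t)\to1$ as $t\to0$. Hence
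$V(h)\ll h^{1/2}$ by \eqref{eq:basic}.

Otherwise there is $K>1$ with $M(Kt)\geq(1+1/K)M(t)$ for all $0<t<1/K$. Indeed, if
this failed at $t_j$ for $K=j$, every limit of the rescalings at $\sqrt j\,t_j$
would have constant $M$, and so would be $(\delta_0,\Leb)$. Hence $M(h)\ll h^c$ for
some $c>0$.

In both cases one support contains no interval, by Lemma \ref{lm:f}$(ii)$. So Lemma
\ref{lm:small} gives arbitrarily small levels. Take consecutive levels
$m<m^+<\ell/2$. By \eqref{eq:rho}, $\min\{\rho(m),\rho(m^+)\}\leq1/3$, and
\eqref{eq:peak} finishes the proof.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

Since $\Sp$ is closed, the second assertion of Theorem \ref{thm:spectrum} follows
from the first. Suppose that the first fails for some $\varepsilon$. Then there are
complements $P_j=(A_j,B_j)$ satisfying \eqref{eq:hyp} with $\delta=j^{-2}$, such
that $\lambda_j=\lambda(A_j,B_j)$ has distance more than $\varepsilon$ from
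$\{1\}\cup\Sp$. By \eqref{eq:e}, for all large $x$,
\begin{equation}\label{eq:N}
e_j(N)\leq2x/j^2\quad\text{for some integer }N\geq x,
\end{equation}
and so $1\leq\lambda_j\leq2+2/j^2$. As $2\in\Sp$, we may assume that
$\lambda_j\to\lambda\in(1,2)$.

Choose $X_j\geq j$ such that \eqref{eq:N} and $R_j(x)\leq\lambda_j+1/j$ hold for all
$x\geq X_j$. A \emph{limit pair} is a limit of $P_j^{u_j}$ along a subsequence,
where $u_j/X_j\to\infty$. Apply \eqref{eq:N} with $x=ju_j$, and then Lemma
\ref{lm:limit}. This shows that every such sequence $P_j^{u_j}$ has a convergent
subsequence, and that every limit pair is admissible. It also satisfies
$R\leq\lambda$.

\subsection{The trivial limit pairs}

These do not occur. Suppose that $P_j^{u_j}$ tends to a trivial pair. Choose
$v_j\geq u_j$ with $R_j(v_j)\geq\lambda_j-1/j$. By Lemma \ref{lm:persist}, a
subsequence of $P_j^{v_j}$ tends to a trivial pair. Along it $R_j(v_j)\to1$, which
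contradicts $\lambda>1$.

\subsection{The non-trivial limit pairs}

Let $P_j^{u_j}\to(\mu,\nu)$ be a limit pair. Both measures are infinite. For if
$\mu$, say, were finite and $t_j\to\infty$ slowly enough, every limit of
$P_j^{t_ju_j}$ would have constant $M$ and be trivial. So there is no last level, by
Lemma \ref{lm:level}$(ii)$. By Lemma \ref{lm:main}, there are arbitrarily small
levels.

The record gaps can thus be listed in order as $(\alpha_i,m_i)$, $i\in\mathbb Z$,
with even $i$ belonging to $\mu$. Put $\rho_i=\rho(m_i)$ and $p_i=m_i/m_{i-1}$, an
integer $\geq2$. By \eqref{eq:peak}, \eqref{eq:rho} and Lemma \ref{lm:max},
\begin{equation}\label{eq:sup}
\rho_i=\frac{1-\rho_{i-1}}{p_i},\qquad
\sup_i\frac{2}{1+\rho_i}=\sup_{t>0}R(t)\leq\lambda.
\end{equation}
Since $\rho_i\leq1/p_i$, we get $\alpha_i\leq m_{i-1}\leq m_i/2$ and
$2\leq p_i\leq G:=\lambda/(2-\lambda)$.

For even $i$, put $M^{(i)}=M(\alpha_i)$ and $V^{(i)}=V(m_i)$. By Lemma
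\ref{lm:level},
$$M^{(i+2)}=p_{i+1}M^{(i)},\qquad V^{(i+2)}=p_{i+2}V^{(i)}.$$
The measure $\mu$ is a sum of disjoint translates of $\mu|_{[0,m_i)}$, whose mass
tends to $0$ as $i\to-\infty$. So $\mu$, and likewise $\nu$, has no atoms. Hence the
normalized counting functions converge locally uniformly to $M$ and $V$.

Put $\eta=1/(4G)$. We claim that for $t>0$,
\begin{equation}\label{eq:flat}
M(2t)\leq(1+\eta)M(t)\implies
\frac{M^{(i)}}{1+\eta}\leq M(t)\leq M^{(i)}\quad\text{for some even }i.
\end{equation}
This is clear if $[t,2t]$ meets $[\alpha_i,m_i]$ for an even $i$. Otherwise
$[t,2t]\subset(m_i,m_{i+1})$ for an even $i$. Then $(t,2t]$ contains a full period
of $\mu$, so $M(2t)-M(t)\geq M^{(i)}\geq M(t)/G$, and the premise fails. The $i$ in
\eqref{eq:flat} is unique, and we call it the \emph{index} of $t$.

We now attach to each $P_j$ one sequence of digits which describes all its large
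scales. Call an integer $x$ \emph{flat} if $A_j(2x)\leq(1+\eta)A_j(x)$. In a limit
pair, $M(2\alpha_i)=M(\alpha_i)$ for even $i$, so $\lfloor\alpha_iu_j\rfloor$ is
flat for large $j$. Since the $u_j$ may be taken as large as we like, $A_j$ has
infinitely many flat integers for all large $j$.

Fix such a $j$, which we omit from the notation $x_k,y_k,d_n,\Delta_n$. Start from a
flat $x_0\geq jX_j$. Let $y_k$ be the least integer with
$A_j(y_k)\geq\frac32A_j(x_k)$, and let $x_{k+1}$ be the least flat integer
$\geq y_k$. Let $d_{2k+1}$ and $d_{2k+2}$ be integers $\geq2$ nearest to
$$\frac{A_j(x_{k+1})}{A_j(x_k)}\qquad\text{and}\qquad\frac{B_j(y_{k+1})}{B_j(y_k)},$$
respectively. Define $\Delta_n$ by \eqref{eq:Ma}, and put
$\lambda_j^*=\limsup_n2/(1+\Delta_n)\in\Sp$.

\begin{lemma}\label{lm:digits}
Let $k_j\to\infty$ and $u_j=x_{k_j}$. Along a subsequence, $P_j^{u_j}$ tends to a
limit pair whose levels can be numbered so that $\Delta_{2k_j+i}\to\rho_i$ for every
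$i\in\mathbb Z$. Moreover, $x_{k_j+1}/x_{k_j}$ is bounded.
\end{lemma}

\begin{proof}
Consider first any limit pair $P_j^{u_j}\to(\mu,\nu)$ and any $k=k(j)$ with
$x_k/u_j\to\xi\in(0,\infty)$. By \eqref{eq:flat}, $\xi$ has an index $i$, and
$$M(m_i)=M^{(i)}<\tfrac32M(\xi)<2M^{(i)}=M(m_i+\alpha_i).$$
So all limit points of $y_k/u_j$ lie in $(m_i,m_i+\alpha_i)$, where $V=V^{(i)}$. We
have $m_i+\alpha_i\leq\alpha_{i+2}$, and $\lfloor\alpha_{i+2}u_j\rfloor$ is flat. So
$x_{k+1}\leq\alpha_{i+2}u_j$ for large $j$. Every limit point $\xi'$ of
$x_{k+1}/u_j$ therefore satisfies $M^{(i)}<M(\xi')\leq M^{(i+2)}$, and has index
$i+2$.

Taking $u_j=x_k$ shows that $x_{k+1}/x_k$ is bounded for every choice of $k=k(j)$.
Now let $u_j=x_{k_j}$. Along a subsequence, $P_j^{u_j}$ converges and
$x_{k_j+l}/u_j\to\xi_l\in(0,\infty)$ for all $l\in\mathbb Z$. Number the levels so
that $\xi_0$ has index $0$. Then $\xi_l$ has index $2l$. Consequently, for
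$k=k_j+l$,
$$\lim_j\Big|\frac{A_j(x_{k+1})}{A_j(x_k)}-p_{2l+1}\Big|\leq\eta G=\frac14,\qquad
\frac{B_j(y_{k+1})}{B_j(y_k)}\to p_{2l+2}.$$
So for each fixed $i$ we have $d_{2k_j+i}=p_i$ for large $j$. The recursions in
\eqref{eq:Ma} and \eqref{eq:sup} take values in $[0,1]$, and each step contracts by
a factor of at least $2$. Hence $\Delta_{2k_j+i}\to\rho_i$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:spectrum}]
We may assume that $\lambda_j^*\to\lambda^*$. Choose $n_j\geq j$ with
$2/(1+\Delta_{n_j})\geq\lambda_j^*-1/j$. Lemma \ref{lm:digits} with
$k_j=\lfloor n_j/2\rfloor$, together with \eqref{eq:sup}, gives
$\lambda^*\leq\lambda$.

Next choose $v_j$ with $R_j(v_j)\geq\lambda_j-1/j$, and define $k_j$ by
$x_{k_j}\leq v_j<x_{k_j+1}$. Take $v_j$ so large that $k_j\geq j$ and
$2/(1+\Delta_n)\leq\lambda_j^*+1/j$ for all $n\geq k_j$. The limit pair of Lemma
\ref{lm:digits} then has $2/(1+\rho_i)\leq\lambda^*$ for all $i$. It also has
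$\sup R\geq\lambda$, because $v_j/x_{k_j}$ is bounded. By \eqref{eq:sup},
$\lambda\leq\lambda^*$.

Thus $\lambda_j-\lambda_j^*\to0$ with $\lambda_j^*\in\Sp$, contrary to the choice of
$P_j$.
\end{proof}

\subsection{The lower bound for the excess}

By Markov's inequality,
\begin{equation}\label{eq:markov}
A(t\,\bar a(x))\geq(1-1/t)A(x)\qquad(t>1),
\end{equation}
and similarly for $B$. In particular, both means tend to infinity. In view of
\eqref{eq:e}, it is enough to bound $e(N)$ for integers $N$.

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Suppose that no $c(\lambda)>0$ works for some $\lambda<3/2$. After interchanging the
sets if necessary, there are complements with $\lambda(A_j,B_j)\leq\lambda$ and
arbitrarily large $N_j$ such that
$$u_j:=\bar a_j(N_j)\leq\bar b_j(N_j),\qquad e_j(N_j)\leq u_j/j^2.$$
Take $N_j$ so large that $u_j\geq j$ and $R_j(x)\leq\lambda+1/j$ for $x\geq u_j/j$.
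Put
$$C_j=A_j\cap[0,N_j],\quad D_j=B_j\cap[0,N_j],\quad
D_j'=D_j+(N_j+1)\{0,\ldots,j-1\}.$$
The sets $C_j,D_j'$ have defect at most $u_j/j$ on $[0,j(N_j+1)-1]$. By Lemma
\ref{lm:limit}, we may assume that $(C_j,D_j')^{u_j}$ tends to an admissible pair
$(\mu,\nu)$, and that $N_j/u_j\to\ell\in[1,\infty]$. Then $R\leq\lambda$ on
$(0,\ell)$.

The uniform probability measures on $C_j/u_j$ are tight, by \eqref{eq:markov}. So we
may normalize $\mu$ to be their limit, a probability measure. Apply Lemma
\ref{lm:tail} with $\theta=3/4$ and $y=u_j/3$ to each of $C_j$ and $D_j$. For large
$j$, more than a quarter of the elements of each set exceed $u_j/3$. In particular
$\mu([1/3,\infty))>0$.

If $\ell=\infty$, then both measures have mass on $(0,\ell)$, since $\mu$ is finite.
If $\ell<\infty$, the rescaled sets $D_j$ converge along a subsequence to a measure
$\nu'\leq\nu$ with $\mu*\nu'=\Leb|_{[0,\ell]}$ and $\nu'([1/3,\infty))>0$. The
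maxima of $\supp\mu$ and $\supp\nu'$ are positive and add up to $\ell$. So again
both measures have mass on $(0,\ell)$. Lemma \ref{lm:main} now gives
$\lambda\geq3/2$, a contradiction.

For the last assertion, we must rule out a sequence of complements with
$\lambda_j=\lambda(A_j,B_j)\to1$ and arbitrarily large $N_j$ satisfying
$$u_j:=\bar a_j(N_j)\leq\bar b_j(N_j),\qquad e_j(N_j)\leq(1-\varepsilon)u_j,$$
where $0<\varepsilon<1$ is fixed. Take $N_j$ so large that $u_j\geq j$, and that
$R_j(x)\leq\lambda_j+1/j$ and $e_j(N)\leq(\lambda_j-1+1/j)N$ for all
$x,N\geq u_j/j$. Apply Lemma \ref{lm:limit} to the sets truncated at a slowly
growing multiple of $u_j$. Along a subsequence, $(A_j,B_j)^{u_j}$ tends to an
admissible pair with $R\leq1$. By Lemma \ref{lm:main}, this pair is trivial.

Suppose it is $(\Leb,\delta_0)$. Then $A_j(5u_j)/A_j(2u_j)\to5/2$, so
\eqref{eq:markov} gives $N_j<5u_j$ for large $j$. Hence $B_j(tu_j)\sim B_j(N_j)$ for
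every $t>0$. This forces $\bar b_j(N_j)=o(u_j)$, which is false.

So it is $(\delta_0,\Leb)$. For fixed $0<t<\varepsilon/5$ we then have
$$A_j(tu_j)\sim A_j(u_j/t)\geq(1-t)A_j(N_j).$$
Lemma \ref{lm:tail} with $\theta=1-2t$ and $y=tu_j$ gives $e_j(N_j)\geq(1-5t)u_j$
for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
$(i)$ We have $A(x)\ll x/B(x)=o(x)$. So \eqref{eq:markov} gives
$A(x)\leq2A(2\bar a(x))=o(\bar a(x))$, and likewise $B(x)=o(\bar b(x))$. Now apply
Theorem \ref{thm:mean}.

$(ii)$ Almost perfect complements have $\lambda(A,B)\in\{1\}\cup\Sp$ by Theorem
\ref{thm:spectrum}, and $(i)$ excludes the value $1$. Conversely, the perfect
complements with radices $d_1,d_2,\ldots$ satisfy $E(d_1\cdots d_n-1)=1$ for all
$n$.
\end{proof}

\section{Perturbations of perfect additive complements}\label{sec:eg}

Every value in $\{1\}\cup\Sp$ occurs with $\inf_{y\geq x}E(y)=o(x)$, by exact or by
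perfect complements. Also, Fang and S\'andor \cite{FS2} constructed exact
complements with $E(x)\leq(1+o(1))a^*(x)/A(x)$ for infinitely many integers $x$.
Hence the mean in Theorem \ref{thm:mean} cannot be multiplied by a function tending
to infinity, and $c(1)=1$ is optimal.

It remains to show that the error $o(x)$ and the range $\lambda<3/2$ cannot be
enlarged.

\begin{theorem}
$(i)$ For every $\delta\in(0,1)$ there are infinite additive complements satisfying
\eqref{eq:hyp} with $\lambda(A,B)=3/2+\delta/2$.

$(ii)$ For every real $\lambda\geq3/2$ there are infinite additive complements with
$$\lambda(A,B)=\lambda,\qquad
\liminf_{x\to\infty}\frac{E(x)}{\min\{\bar a(x),\bar b(x)\}}=0.$$
\end{theorem}

\begin{proof}
Let $A_0$ be the set of integers with all digits $0$ or $1$ in base $4$, and let
$B=\{2a:a\in A_0\}$. These are the perfect complements with all $d_n=2$. So
$\lambda(A_0,B)=3/2$, and their excess at $2^k-1$ is $1$.

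$(i)$ Enlarge $A_0$ to a set $A$ with $A(x)\sim(1+\delta/3)A_0(x)$, by adding $a+2$
for a proportion $\delta/3$ of the $a\in A_0$. Then $\lambda(A,B)=3/2+\delta/2$.
Each interval $[x,2x+1]$ contains some $N=2^k-1$, and there $E(N)=(\delta/3+o(1))N$.

$(ii)$ We add finitely many elements to $A_0$ at each stage $j=1,2,\ldots$. After
finitely many additions the upper limit is still $3/2$. Moreover, at $N=4^k-1$ the
excess is $O(\sqrt N)$, while both means are $\gg N$.

At stage $j$, first choose $N_j$ with
$E(N_j)\leq\min\{\bar a(N_j),\bar b(N_j)\}/j$. Then choose $u_j>N_j$ such that
$B(u_j)>2\lambda$, and such that $R(x)\leq3/2+1/j$ and $B(x)\leq x/j$ for
$x\geq u_j$. Add integers from $[u_j,2u_j]$ one at a time, and stop as soon as
$\sup_{x\geq u_j}R(x)\geq\lambda$. This must happen, since adding all of them gives
$R(2u_j)>\lambda$. Each addition raises the supremum by at most $1/j$, so it ends in
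$[\lambda,\lambda+1/j]$. Take $N_{j+1}$ beyond $2u_j$ and beyond a point $x\geq u_j$
with $R(x)>\lambda-1/j$. The union $A$ of all stages has the required properties.
\end{proof}

\section{Remarks}

\subsection{The representation function}

Let $r(n)$ be the number of representations $n=a+b$. Theorem \ref{thm:spectrum}
remains true if \eqref{eq:hyp} is replaced by
$$\sum_{n\leq x}(r(n)-1)^2\leq\delta x\quad\text{for all large }x.$$
Indeed, \eqref{eq:hyp} served only to show that $\lambda_j\leq2+o(1)$, and that
limit pairs exist and are admissible. Since $|r-1|\leq(r-1)^2$, only the condition
on differences needs a new proof. Let $d(n)$ count the solutions of $a-b=n$ with
$a,b\leq N$. As in \cite[Lemma 2.1]{Ru}, counting quadruples gives, for large $N$,
$$\sum_n(d(n)-1)_+\leq\sum_nd(n)(d(n)-1)\leq\sum_{n\leq2N}r(n)(r(n)-1)\leq4\delta N.$$
Taking $N=Tu_j$ and letting $j\to\infty$, and then $T\to\infty$, gives that
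condition.

\subsection{The constants}

Our proofs use compactness, and give no explicit value of $\delta$, or of
$c(\lambda)$ for $\lambda>1$. Section \ref{sec:eg} shows that
$\delta\leq2\varepsilon$ is necessary for small $\varepsilon$. We do not know
whether $\delta$ can be taken proportional to $\varepsilon$. Nor do we know whether
Corollary \ref{cor}$(i)$ extends to the gaps of the spectrum.

\begin{question}
If $\lambda(A,B)\in(3/2,2)\setminus\Sp$, must $E(x)/\min\{A(x),B(x)\}$ tend to
infinity?
\end{question}

\end{document}
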